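\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\kk}{\Bbbk}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Obstructions to Shellability in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wachs asked whether there are finitely many minimal nonshellable complexes in each dimension, and how many vertices they can have. She answered this in dimensions one and two. We solve the problem in dimension three: the obstructions to shellability are exactly the obstructions to the sequentially Cohen--Macaulay property, and the largest have ten vertices. For the sequentially Cohen--Macaulay property we prove finiteness in every dimension $d$, with a bound of order $d\log d$ on the number of vertices.
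\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is an \emph{obstruction} to a property if it fails the property while all of its proper induced subcomplexes have it. Complexes need not be pure, and shellability is meant in the sense of Bj\"orner and Wachs \cite{BW}. We fix an arbitrary field $\kk$, and write CM for Cohen--Macaulay over $\kk$. We prove two theorems.

\begin{Theorem}\label{main}
A complex of dimension at most three is an obstruction to shellability if and only if it is an obstruction to being sequentially CM. Such a complex has at most $10$ vertices, and this bound is attained. In particular, there are only finitely many three-dimensional obstructions to shellability.
\end{Theorem}

\begin{Theorem}\label{mainCM}
For $d\geq1$, a $d$-dimensional obstruction to being sequentially CM has at most
\[
d+2+\sum_{i=1}^{d+1}\lceil\log_2 i\rceil
\]
vertices, and there is one with $3d+1$ vertices. For $d=1,2,3$ these two numbers agree, and equal $4,7,10$.
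\end{Theorem}

Wachs \cite{W} posed the problem of deciding whether there are finitely many $d$-dimensional obstructions to shellability and, if so, of bounding their number of vertices. Finiteness is recorded as her conjecture in \cite{Wo2}. The earlier results closest to ours are these:
\begin{enumerate}
\item Wachs \cite{W} obtained the sharp bounds $4$ and $7$ for $d=1$ and $d=2$.
\item Woodroofe \cite{Wo1} classified the obstructions that are flag complexes.
\item Hachimori and Kashiwabara \cite{HK} classified the obstructions with $d\leq2$. They showed that for $d\le 2$, and for flag complexes, shellability, partitionability and the sequentially CM property have the same obstructions. How far this extends is the subject of \cite{Ha}.
\end{enumerate}
Theorem \ref{main} settles both parts of Wachs's problem in the first dimension she left open. It also extends the comparison in (3) to dimension three for two of the three properties. The remaining property, partitionability, separates from the others in this dimension (Example \ref{partition}). Our construction of shellings is specific to $d\leq 3$, and we do not decide the finiteness question for shellability when $d\geq4$.

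The plan has a parallel in the work of Boocher and Seiner \cite{BS} on Betti numbers of monomial ideals. They pass to ideals that fail to be complete intersections although every proper monomial localization is one. They then control those ideals by splitting off a variable. Under Alexander duality an obstruction is an ideal of the same kind, with linear quotients in place of the complete intersection property (Remark \ref{dual}). We split off a vertex $v$ and study the intersection of its link with the facets that avoid $v$. Wachs used this intersection for $d=2$, where it is a graph and connectedness suffices. For $d=3$ it is a two-dimensional CM complex, and such complexes need not be shellable. Nor can one add tetrahedra greedily, since partial shellings can get stuck even in the $3$-skeleton of a simplex \cite{BoS}. Instead we split twice more, and show that a stuck shelling of the intersection would produce a nonzero class in its first cohomology. The bounds on the number of vertices come from the degrees of syzygies of the facet ideal.

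The proofs suggest two questions.

\begin{Question}
Is every four-dimensional obstruction to shellability an obstruction to being sequentially CM?
\end{Question}

\begin{Question}
Can a $d$-dimensional obstruction to being sequentially CM have more than $3d+1$ vertices? For $d=4$ the maximum is $13$ or $14$.
\end{Question}

\subsection{Notation}
We write $xyz$ for $\{x,y,z\}$, and $W+x$, $W-x$ for adding or removing one element. A \emph{family of rank $r$} on a finite set $V$ is a collection $\F$ of $r$-element subsets of $V$. The complex it generates is $\gen\F$, and
\[
\F[U]=\{F\in\F: F\subseteq U\},\qquad \F/\sigma=\{F\setminus\sigma:\sigma\subseteq F\in\F\}.
\]
The empty family generates the void complex, which has no faces and counts as CM and shellable.

A \emph{shelling} lists the facets so that the new faces contributed by each facet $F$ form an interval $[R,F]$. Adding a triangle to a complex $\Gamma$ contributes such an interval in each of the following cases, which we call \emph{steps}:
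\begin{itemize}
\item type 0: all three of its edges are in $\Gamma$;
\item type 1: exactly two of its edges are in $\Gamma$;
\item type 2: one of its edges is in $\Gamma$, and the opposite vertex is not.
\end{itemize}
We say that $\Gamma$ \emph{extends to} $\Gamma'$ if $\Gamma'$ is reached from $\Gamma$ by a sequence of steps.

We use the following standard facts \cite{St}. A complex is CM if and only if the link of each face, including $\emptyset$, has no reduced homology below its dimension. A CM complex is pure and strongly connected: any two facets are joined by a chain of facets in which consecutive ones differ in one vertex. Shellable complexes are sequentially CM.

\section{Reduction to Hereditarily Cohen--Macaulay Families}

Here we deduce the theorems of the introduction from two statements about families of a single rank, which are proved in Sections \ref{rankfour} and \ref{vertices}.

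\begin{Remark}\label{dual}
Let $J$ be the ideal generated by the monomials $\prod_{x\notin F}x$, as $F$ runs over the facets of $\Delta$. Then $\Delta$ is shellable exactly when $J$ has linear quotients \cite[Chapter 8]{HH}. Deleting the vertex $x$ from $\Delta$ corresponds to setting $x=1$ in $J$. So obstructions to shellability correspond to ideals without linear quotients all of whose proper monomial localizations have them. We work on the simplicial side from now on.
\end{Remark}

\begin{Definition}
A family $\F$ on $V$ is \emph{hereditarily CM} if $\gen{\F[U]}$ is CM for every $U\subseteq V$.
\end{Definition}

This property passes to $\F[U]$. It also passes to $\F/\sigma$, because $\gen{(\F/\sigma)[U]}$ is the link of $\sigma$ in $\gen{\F[U\cup\sigma]}$. Families of rank at most one always have it.

For a complex $\Delta$, let $\Delta_r$ be the family of its faces with $r$ elements. By Duval's criterion \cite{D}, $\Delta$ is sequentially CM if and only if every $\gen{\Delta_r}$ is CM. Thus all induced subcomplexes of $\Delta$ are sequentially CM if and only if every $\Delta_r$ is hereditarily CM.

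Put $e(a)=\sum_{i=1}^a\lceil\log_2 i\rceil$.

\begin{Theorem}\label{thmfour}
If $\F$ is a hereditarily CM family of rank four, then $\gen\F$ is shellable.
\end{Theorem}

\begin{Theorem}\label{thmbound}
Let $\F$ be a family of rank $r$ on $V$. If $\gen\F$ is not CM, but $\gen{\F[U]}$ is CM for every $U\subsetneq V$, then $|V|\leq r+1+e(r)$.
\end{Theorem}

The examples for the lower bound are skeleta of flag obstructions from \cite{Wo1}.

\begin{Example}\label{cycle}
Let $\Sigma_d$ be the $d$-skeleton of the independence complex $\Ind(C_{3d+1})$ of a cycle with $3d+1$ vertices. Independence complexes of forests are shellable \cite{VV}. Skeleta and pure skeleta of shellable complexes are shellable \cite[Theorem 2.9]{BW}. Hence all proper induced subcomplexes of $\Sigma_d$ are shellable.

A maximal independent set of the cycle has at least $(3d+1)/3$ elements, so $\Sigma_d$ is pure of dimension $d$. Kozlov \cite{K} showed that $\Ind(C_{3d+1})$ is homotopy equivalent to a $(d-1)$-sphere. Therefore $\widetilde H_{d-1}(\Sigma_d;\kk)\neq0$, and $\Sigma_d$ is an obstruction both to shellability and to being sequentially CM.
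\end{Example}

\begin{proof}[Proof of Theorem \ref{mainCM}]
If $\Delta$ is such an obstruction, then some $\Delta_r$ with $r\leq d+1$ satisfies the hypotheses of Theorem \ref{thmbound}. This gives the upper bound, and Example \ref{cycle} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\dim\Delta\leq3$ and that all induced subcomplexes of $\Delta$ are sequentially CM. We construct a shelling of $\Delta$.

Start with a shelling of $\gen{\Delta_4}$, given by Theorem \ref{thmfour}. Its $2$-skeleton is strongly connected, so it extends to $\gen{\Delta_3}$ by Proposition \ref{extend} below. If $\dim\Delta=2$, start instead with one triangle and apply the same proposition. The triangles added in this way are facets of $\Delta$. Since $\gen{\Delta_2}$ is connected, the remaining edges can be added so that each meets the complex already built, unless it is the first facet. Isolated vertices come last.

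So in dimension at most three, all induced subcomplexes of $\Delta$ are shellable if and only if all of them are sequentially CM. Each set of obstructions consists of the minimal complexes failing this one condition, so the two sets are equal. The claims about ten vertices follow from Theorem \ref{mainCM}.
\end{proof}

\section{Splitting and Extending}

Two tools are needed to construct shellings. The first splits a family at a vertex; it is the simplicial counterpart of the splittings of \cite{FHV} used in \cite{BS}. The second completes a partial shelling in rank three.

\begin{Proposition}\label{split}
Let $\F$ be hereditarily CM of rank $r$, and let $v\in V$. If $\F[V-v]$ and $\F/v$ are both nonempty, then
\[
K=\gen{\F[V-v]}\cap\gen{\F/v}
\]
is CM of dimension $r-2$.
\end{Proposition}

\begin{proof}
Let $\sigma\in K$ and $p=r-1-|\sigma|$. The link of $\sigma$ in $\gen\F$ is the union of its link in $\gen{\F[V-v]}$ and the cone with apex $v$ over its link in $\gen{\F/v}$. The two pieces meet in $\lk_K\sigma$. The union and the first piece are CM of dimension $p$, and the cone is acyclic. The Mayer--Vietoris sequence gives $\widetilde H_i(\lk_K\sigma;\kk)=0$ for $i<p-1$. Taking $i=-1$ shows that $\sigma$ is not a facet of $K$ when $|\sigma|<r-1$. Thus $K$ is pure of dimension $r-2$, and the vanishing says that it is CM.
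\end{proof}

Both of the arguments below use a particular order on the vertices. In a strongly connected pure complex whose facets have $r$ elements, list the facets so that each one after the first shares $r-1$ vertices with an earlier one. Then list the vertices in order of first appearance. A \emph{segment} is an initial part of this list with at least $r$ vertices. Each facet after the first brings at most one new vertex, so:
\begin{equation}\label{spanned}
\text{every vertex of a segment $W$ lies in a facet contained in $W$.}
\end{equation}

Hachimori and Kashiwabara \cite{HK2} proved that the pure $2$-skeleton of a two-dimensional complex whose induced subcomplexes are all shellable is extendably shellable. We need the following form of their result, and include a proof.

\begin{Proposition}\label{extend}
Let $\G$ be hereditarily CM of rank three. Every nonvoid, pure, strongly connected two-dimensional subcomplex $\Gamma$ of $\gen\G$ extends to $\gen\G$.
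\end{Proposition}

\begin{proof}
Steps preserve the hypotheses on $\Gamma$, so we may assume that no step is possible. Then a triangle of $\G$ with at least two edges in $\Gamma$ belongs to $\Gamma$. We show by induction that $\G[W]\subseteq\Gamma$ for every segment $W$ of $\Gamma$. This is clear if $|W|=3$.

Let $z$ be the last vertex of $W$, and let $W_0=W-z$. By Proposition \ref{split},
\[
D=\gen{\G[W_0]}\cap\gen{(\G/z)[W_0]}
\]
is a connected graph. Its edges are in $\Gamma$ by induction. By \eqref{spanned}, it contains every neighbor of $z$ in $\gen{\G[W]}$, and $zx\in\Gamma$ for at least one such neighbor $x$. If $zx\in\Gamma$ and $xy\in D$, then $zxy$ has two edges in $\Gamma$, so $zy\in\Gamma$. Hence all edges of $\gen{\G[W]}$ through $z$ are in $\Gamma$. So are all triangles through $z$, which completes the induction.

If $\Gamma\neq\gen\G$, strong connectivity gives a triangle of $\G$ outside $\Gamma$ with an edge in $\Gamma$. By what we have just shown, its third vertex is not in $\Gamma$. This allows a step of type 2, a contradiction.
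\end{proof}

\begin{Corollary}\label{addvertex}
In Proposition \ref{split}, let $r=4$. If $\gen{\F[V-v]}$ and $K$ are shellable, then so is $\gen\F$.
\end{Corollary}

\begin{proof}
By Proposition \ref{extend}, a shelling of $K$ continues to a shelling of $\gen{\F/v}$. Shell $\gen{\F[V-v]}$, and then add the facets $T+v$ in this order. Let $[R,T]$ be the interval contributed by $T$. If $T\in K$, then all subsets of $T$ are already present, and $T+v$ contributes $[R+v,T+v]$. If $T\notin K$, then no face in $[R,T]$ lies in $K$, so none lies in $\gen{\F[V-v]}$. In that case $T+v$ contributes $[R,T+v]$.
\end{proof}

\section{Families of Rank Four}\label{rankfour}

\noindent\textbf{Setting.} Throughout this section $\F$ is hereditarily CM of rank four, and $V$ is the vertex set of $\gen\F$, with $|V|\geq5$. Order $V$ as in \eqref{spanned}, and let $v$ be the last vertex. For $X\subseteq V-v$ put
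\[
K(X)=\gen{\F[X]}\cap\gen{(\F/v)[X]}.
\]
By Proposition \ref{split}, applied to $\F[X+v]$, this complex is void or CM of dimension two. Its triangles are the $T\subseteq X$ such that $T+v\in\F$ and $T+y\in\F$ for some $y\in X$. Note that $K(X)$ is usually not an induced subcomplex of $K(V-v)$, because the vertex $y$ must lie in $X$.

We will shell $K(X)$ by induction on the segment $X$. Fix a segment $U+u\subseteq V-v$ with last vertex $u$, and suppose that $U$ is a segment with $K(U)$ nonvoid. For a segment $W\subseteq U$ with $K(W)$ nonvoid, let $M(W)$ be the subcomplex of $K(W+u)$ induced on $u$ and the vertices of $K(W)$. For all other $W$, let $M(W)$ be void. The complexes $M(W)$ increase with the segment $W$.

By \eqref{spanned}, every vertex of a triangle in $(\F/v)[W]$ is a vertex of $K(W)$. Consequently, for every segment $W\subseteq U$:
\begin{equation}\label{avoid}
\text{each triangle of $K(W+u)$ that avoids $u$ lies in $M(W)$.}
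\end{equation}

Call a set $O$ of edges of $M(W)$ \emph{closed} if no triangle of $M(W)$ has exactly two edges in $O$. The next lemma is the heart of the proof.

\begin{Lemma}\label{key}
Let $W\subseteq U$ be a segment with $K(W)$ nonvoid. Let $z$ be its last vertex, and put $W_0=W-z$. Suppose that $O$ is a closed set of edges of $M(W)$ containing all edges of $K(W)$ and of $M(W_0)$. Then:
\begin{enumerate}
\item $O$ contains the edges of every triangle of $K(W+u)$ that avoids $u$;
\item $O$ contains either all or none of the edges of $M(W)$ through $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $K=K(W+u)$. For $\tau\subseteq\{u,v,z\}$, let $V_\tau$ be the set of $x\in W_0$ for which some $F\in\F$ satisfies $\tau+x\subseteq F\subseteq W_0\cup\tau$.

\medskip
\noindent\textbf{Claim 1.} \emph{If $x\in V_{uv}\cap V_{uz}\cap V_{vz}$, then $ux\in O$ or $zx\in O$.}

If $x\in V_z$, then $zx\in K(W)$, because also $x\in V_{vz}$. So $zx\in O$.

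Suppose $x\notin V_z$. Then $W\notin\F$, so $W_0$ is a segment and $x\in V_\emptyset$. The family $(\F/x)[W+u]$ is strongly connected. It has a member containing both $u$ and $z$, and a member containing neither. Hence it has a member containing exactly one of them. Since $x\notin V_z$, we get $x\in V_u$. The same argument with $v$ in place of $u$ gives $x\in V_v$. Now $x\in V_\emptyset\cap V_v$ says that $x$ is a vertex of $K(W_0)$, and $x\in V_u\cap V_{uv}$ says that $ux\in K(W_0+u)$. Thus $ux$ is an edge of $M(W_0)$, and so $ux\in O$.

\medskip
\noindent\textbf{Claim 2.} \emph{Every triangle $T\subseteq W_0$ of $K$ has its edges in $O$.}

If $T\in K(W)$ there is nothing to prove. This includes the case $|W|=4$, where $T+z=W\in\F$. Otherwise $W_0$ is a segment and $T+u\in\F$. Then $T\in K(W_0+u)$, so $T\in M(W_0)$ by \eqref{avoid}.

\medskip
We now construct a $1$-cocycle $f$ on $K$, with values in $\kk$, that vanishes on $O$. As usual $f(y,x)=-f(x,y)$. On the edges of $K$ outside $O$ that contain $z$ or $u$, begin with
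\[
f(z,x)=1\quad(x\in W_0),\qquad f(u,x)=-1\quad(x\in W).
\]
By Claim 2, the cocycle condition holds on the triangles inside $W_0$. Three kinds of triangles remain.

\medskip
\noindent\textbf{Case 1: triangles $uzx$.} We need $f(u,z)+f(z,x)-f(u,x)=0$.

Suppose first that at least one of $ux,zx$ is in $O$. If $uz\in O$, then the triangle lies in $M(W)$, and all its edges are in $O$ by closedness. If $uz\notin O$, closedness shows that exactly one of $ux,zx$ is in $O$, and the sum is $-1+1=0$.

Suppose next that neither $ux$ nor $zx$ is in $O$. We have $x\in V_{uz}$. If $ux$ lies in a second triangle of $K$ then $x\in V_{uv}$, and if $zx$ does then $x\in V_{vz}$. By Claim 1, one of these two edges lies in no other triangle. If $zx$ is such an edge, reset $f(z,x)$ so that the condition holds. Otherwise reset $f(u,x)$. A reset value affects no other triangle.

\medskip
\noindent\textbf{Case 2: triangles $zxy$ and $uxy$, with $x,y\in W_0$ and $xy\in O$.} Such a triangle lies in $M(W)$. By closedness, its other two edges are both in $O$ or both outside $O$. Their values were not reset, so they are equal, and the condition holds.

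\medskip
\noindent\textbf{Case 3: triangles $zxy$ and $uxy$, with $x,y\in W_0$ and $xy\notin O$.} By Claim 2, the edge $xy$ lies in no triangles of $K$ other than these two. If only one of them is in $K$, define $f(x,y)$ so that the condition holds there.

Suppose both are in $K$. Then both are in $M(W)$, by \eqref{avoid}. Since $xy\notin O$, the triangle $zxy$ is not in $K(W)$, and therefore $uzxy\in\F$. Thus $x$ and $y$ both satisfy the hypothesis of Claim 1. By closedness, $O$ does not contain both $ux$ and $uy$, nor both $zx$ and $zy$. After interchanging $x$ and $y$ if necessary, we have
\[
ux,\ zy\in O,\qquad uy,\ zx\notin O.
\]
None of these values was reset, so
\[
f(z,y)-f(z,x)=-1=f(u,y)-f(u,x).
\]
Setting $f(x,y)=-1$ satisfies the condition on both triangles.

\medskip
So $f$ is a cocycle. Since $K$ is CM of dimension two, $H^1(K;\kk)=0$, and $f(x,y)=g(y)-g(x)$ for some function $g$ on the vertices. The complex $K(W)$ is connected and its edges are in $O$, so $g$ is constant on its vertices.

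Let $zxy\in K$ with $x,y\in W_0$. Its vertices lie in $K(W)$, so $f(z,x)=f(z,y)=0$. These values were not reset, so $zx,zy\in O$, and then $xy\in O$. With Claim 2 this proves (1).

By (1), an edge $zx\notin O$ lies in no triangle other than $uzx$. Hence no value $f(u,x)$ was reset in Case 1. For an edge $ux$ of $M(W)$, the value $f(u,x)$ is therefore $0$ if $ux\in O$ and $-1$ if not. It also equals $g(x)-g(u)$, which does not depend on $x$. This proves (2).
\end{proof}

\begin{Proposition}\label{Kextends}
$K(U)$ extends to $K(U+u)$.
\end{Proposition}

\begin{proof}
Begin with $\Gamma=K(U)$, and run through the segments $W\subseteq U$ with $K(W)$ nonvoid, in increasing order. At stage $W$ we add only triangles of $M(W)$, and we arrange that $\Gamma$ contains all edges of $M(W)$ when the stage ends.

Make steps of type 1 with triangles of $M(W)$ for as long as possible. The set $O$ of edges of $M(W)$ that lie in $\Gamma$ is then closed, and Lemma \ref{key} applies.

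Suppose that $M(W)$ has edges through $u$ and that none of them is in $O$. Then $u\notin\Gamma$, since all triangles added so far belong to $M(W)$. The complex $K(W+u)$ is strongly connected, and it has triangles through $u$ as well as triangles avoiding $u$. So some triangle $uxy$ of $K(W+u)$ shares the edge $xy$ with a triangle avoiding $u$. By \eqref{avoid} we have $uxy\in M(W)$, and by Lemma \ref{key}(1) we have $xy\in\Gamma$. Add $uxy$ by a step of type 2, make all possible steps of type 1 again, and update $O$.

In either case, Lemma \ref{key}(2) now shows that $O$ contains every edge of $M(W)$ through $u$. Any other edge $xy$ of $M(W)$ lies in a triangle of $K(W+u)$. If that triangle avoids $u$, then $xy\in O$ by Lemma \ref{key}(1). If it is $uxy$, then $xy\in O$ by closedness. This completes the stage.

After the stage $W=U$, steps of type 0 bring us to $\Gamma=M(U)$. By \eqref{avoid}, all remaining triangles contain $u$. Suppose there are some, and let $D$ be the link of $u$ in $K(U+u)$, which is a connected graph. The strong connectivity argument above shows that $\Gamma$ contains a triangle through $u$. Moreover, every vertex $y$ of $D$ that lies in $\Gamma$ satisfies $uy\in\Gamma$. Since $D$ is connected, we can choose a remaining triangle $uxy$ with $ux\in\Gamma$. If $y\in\Gamma$, adding it is a step of type 0 or 1. Otherwise it is a step of type 2. The property of the vertices of $D$ is preserved, so we can repeat this until $\Gamma=K(U+u)$.
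\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfour}]
We use induction on the number of vertices of $\gen\F$. The result is clear if there are at most four, so we may adopt the setting of this section. By Corollary \ref{addvertex}, it suffices to show that $K(X)$ is shellable for every segment $X\subseteq V-v$. We do this by induction on $|X|$, and may assume that $K(X)$ is nonvoid.

If $|X|=4$, then $K(X)$ is generated by some triangles of a tetrahedron, and any order of them is a shelling. Otherwise write $X=U+u$, with $u$ the last vertex. If $K(U)$ is void, then $(\F/v)[U]$ is empty, so $K(X)$ is a cone with apex $u$ over a connected graph, and it is shellable. If $K(U)$ is nonvoid, then its shelling continues to one of $K(X)$ by Proposition \ref{Kextends}.
\end{proof}

\section{The Number of Vertices}\label{vertices}

Let $S$ be the polynomial ring over $\kk$ with one variable for each element of $V$, and write $x^U$ for the squarefree monomial with support $U$. For a monomial ideal $I$ and $a\geq1$, let $t_a(I)$ be the largest degree in which $\Tor^S_{a-1}(I,\kk)$ is nonzero, or $-\infty$ if there is none. If $I\neq S$, this is the largest shift in position $a$ of the minimal resolution of $S/I$.

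The following inequality is a theorem of Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. For completeness we give a short proof, using the least common multiple product of complexes that appears in \cite{He}.

\begin{Lemma}\label{subadd}
If $I\neq S$ is a squarefree monomial ideal and $a,b\geq1$, then $t_{a+b}(I)\leq t_a(I)+t_b(I)$.
\end{Lemma}

\begin{proof}
Let $P$ be the minimal multigraded free resolution of $S/I$. Its basis elements have squarefree multidegrees. Its part $P(U)$ of multidegree $x^U$ is a complex of vector spaces, with a basis indexed by the basis elements whose multidegree divides $x^U$.

Form a complex $Q$ of free modules with basis elements $p\otimes p'$, where $p$ and $p'$ are basis elements of the truncations $P_{\leq a}$ and $P_{\leq b}$. Give $p\otimes p'$ the least common multiple of the two multidegrees. The differential has the scalar coefficients of the tensor product differential, multiplied by the monomials that make it homogeneous. Then
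\[
Q(U)=P_{\leq a}(U)\otimes_\kk P_{\leq b}(U),
\]
and the part of $Q$ in any multidegree depends only on the support of that multidegree.

If $x^U\notin I$, then $Q(U)$ is $\kk$, placed in position $0$. If $x^U\in I$, then $P(U)$ is exact, so $Q(U)$ has homology only in position $a+b$. Since $Q_0=S$, it follows that $Q_{a+b}\to\cdots\to Q_0$ is the beginning of a free resolution of $S/I$. Thus $\Tor_{a+b}(S/I,\kk)$ is a subquotient of $Q_{a+b}\otimes\kk$. The basis of $Q_{a+b}$ consists of the $p\otimes p'$ with $p\in P_a$ and $p'\in P_b$, and these have degree at most $t_a(I)+t_b(I)$.
\end{proof}

For a family $\F$ of rank $r$, let $I(\F)=(x^F:F\in\F)$. The ideals $x^\sigma I(\F/\sigma)$ decrease as $\sigma$ grows. With the simplicial boundary signs, the inclusions among them make
\[
C_s=\bigoplus_{|\sigma|=s}x^\sigma I(\F/\sigma),\qquad 0\leq s\leq r,
\]
into a complex $C$ of $S$-modules, with $C_0=I(\F)$. In a multidegree with support $U$, this is the augmented chain complex of $\gen{\F[U]}$. So in that multidegree
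\begin{equation}\label{homology}
H_s(C)\cong\widetilde H_{s-1}(\gen{\F[U]};\kk).
\end{equation}
Let $Z_s$ be the module of cycles in $C_s$, so that $Z_0=I(\F)$. If $H_s(C)=0$ for all $s<j$, then we have exact sequences
\begin{equation}\label{ses}
0\to Z_s\to C_s\to Z_{s-1}\to0,\qquad 1\leq s\leq j.
\end{equation}
We will also use the identity
\begin{equation}\label{rec}
e(a)=a-1+e(\lfloor a/2\rfloor)+e(\lceil a/2\rceil),\qquad a\geq2.
\end{equation}
It holds for $a=2$, and on passing from $a-1$ to $a$ both sides increase by $\lceil\log_2a\rceil=1+\lceil\log_2\lceil a/2\rceil\rceil$.

\begin{Proposition}\label{shifts}
Let $\F$ have rank $r$, and suppose that $\F/x$ is hereditarily CM for all $x\in V$. Let $1\leq j\leq r$, and suppose that $H_s(C)=0$ for $s<j$. Then:
\begin{enumerate}
\item for $1\leq s\leq a\leq r$, the module $\Tor_{a-s}(C_s,\kk)$ vanishes in degrees greater than $r+e(a)$;
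\item $t_a(I(\F))\leq r+e(a)$ for $1\leq a\leq j$;
\item $t_{j+1}(I(\F))\leq 2r+e(\lfloor (j+1)/2\rfloor)+e(\lceil (j+1)/2\rceil)$.
\end{enumerate}
In particular, a hereditarily CM family of rank $r$ satisfies $t_a(I(\F))\leq r+e(a)$ for $1\leq a\leq r+1$.
\end{Proposition}

\begin{proof}
We use induction on $r$. The final assertion is trivial for $r=0$. For $r\geq1$ it follows from (2), (3) and \eqref{rec} with $j=r$, which is allowed by \eqref{homology}.

If $|\sigma|=s\geq1$, then $\F/\sigma$ is hereditarily CM of rank $r-s$. By induction,
\[
t_{a-s+1}(I(\F/\sigma))\leq r-s+e(a-s+1).
\]
Multiplying by $x^\sigma$ adds $s$ to all degrees, which gives (1).

The sequences \eqref{ses} give exact sequences
\[
\Tor_{a-s}(C_s,\kk)\to\Tor_{a-s}(Z_{s-1},\kk)\to\Tor_{a-s-1}(Z_s,\kk).
\]
Use these for $s=1,\dots,a$. They show that every degree occurring in $\Tor_{a-1}(Z_0,\kk)$ occurs in some $\Tor_{a-s}(C_s,\kk)$. So (2) follows from (1). Finally, (3) follows from (2) and Lemma \ref{subadd}, on splitting $j+1$ into two nearly equal parts.
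\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbound}]
Put $n=|V|$. The hypotheses force $r\geq2$, and we use induction on $r$. If some $\gen{\F/x}$ is not CM, then $\F/x$ satisfies the hypotheses on the set $V-x$. Hence $n\leq 1+r+e(r-1)$, and we are done.

So assume that every $\gen{\F/x}$ is CM. Then every $\F/x$ is hereditarily CM. Since $\gen\F$ is not CM, it has reduced homology below its dimension. Let $j$ be least with $H_j(C)\neq0$. By \eqref{homology} we have $1\leq j\leq r-1$. Moreover $H_j(C)$ is nonzero in multidegree $x^V$, and vanishes in all multidegrees with smaller support. Thus $H_j(C)$ has a minimal generator of degree $n$, and so does $Z_j$.

Now use the exact sequences
\[
\Tor_{j-s+1}(Z_{s-1},\kk)\to\Tor_{j-s}(Z_s,\kk)\to\Tor_{j-s}(C_s,\kk)
\]
for $s=j,j-1,\dots,1$. They show that the degree $n$ occurs in some $\Tor_{j-s}(C_s,\kk)$ with $1\le s\le j$, or else in $\Tor_j(I(\F),\kk)$. In the first case $n\leq r+e(j)$, by Proposition \ref{shifts}(1). In the second case, Proposition \ref{shifts}(3), the inequality $j+1\leq r$ and \eqref{rec} give
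\[
n\leq 2r+e(\lfloor r/2\rfloor)+e(\lceil r/2\rceil)=r+1+e(r).\qedhere
\]
\end{proof}

The example that attains our bound in dimension three also shows that partitionability cannot be added to Theorem \ref{main}. Recall that a complex is \emph{partitionable} if its faces are the disjoint union of intervals $[R_F,F]$, one for each facet $F$. A shelling provides such a partition.

\begin{Example}\label{partition}
The obstruction $\Sigma_3$ of Example \ref{cycle} is partitionable. Label the cycle $0,1,\dots,9$.

The faces avoiding $0$ are independent sets of the path $1,\dots,9$. The only maximal independent set of this path with fewer than four elements is $258$. Its proper subsets are contained in $2579$, $2468$ or $1358$. So the faces avoiding $0$, other than $258$, form the pure $3$-skeleton of a shellable complex, and they can be partitioned.

The link of $0$ consists of the independent sets of size at most three in the path $2,\dots,8$. After removing the single face $258$, it is partitioned by the following intervals $[R,T]$:
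\[
\begin{array}{c|ccccccccc}
T&246&247&257&357&358&248&268&468&368\\ \hline
R&\emptyset&7&5&3&8&28&68&48&36
\end{array}
\]
The intervals $[R+0,T+0]$, together with $[258,0258]$, complete the partition of $\Sigma_3$.

Thus $\Sigma_3$ and all of its induced subcomplexes are partitionable, although $\Sigma_3$ is not sequentially CM. By \cite{HK}, this cannot happen in dimension less than three.
\end{Example}

\end{document}
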